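\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\tS}{\tilde S}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Mixing properties of delayed Brownian motion]{Sharp mixing properties of Brownian motion delayed by inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G10, 60K05; Secondary 37A25, 37A35, 37A40, 60G51}

\begin{abstract}
Consider a Brownian motion time-changed by the inverse of a subordinator with Laplace exponent $f$. Magdziarz and Schilling proved that its stationary increments are mixing if the subordinator has finite mean. We show that they always form a Bernoulli shift, but that they need not be $\alpha$-mixing, even for bounded jumps. In continuous time they are $\alpha$-mixing if and only if $\liminf_{|\xi|\to\infty}|f(i\xi)|>0$, and $\beta$-mixing if and only if the potential measure is not singular. Under these respective conditions, $\alpha(t)\sim\bar\Pi(t)$ and $\beta(t)\sim2\bar\Pi(t)$ whenever the normalized integrated tail $\bar\Pi$ of the L\'evy measure is subexponential. For infinite mean we obtain exactness and, given the strong renewal theorem, mixing in the sense of infinite ergodic theory.
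\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T(s)$, $s\geq0$, is a subordinator without drift,
\[
 \EE e^{-uT(s)}=e^{-sf(u)},\qquad f(u)=\int_{(0,\infty)}(1-e^{-ux})\,\nu(dx),\qquad \Re u\geq0,
\]
whose L\'evy measure $\nu$ has infinite mass. Then $T$ is strictly increasing, $T(s)$ has no atoms for $s>0$, and $\Re f(i\xi)>0$ for all real $\xi\neq0$. The inverse subordinator $S(t)=\inf\{s>0:T(s)>t\}$ is continuous. If $B$ is an independent standard Brownian motion, then $X(t)=B(S(t))$ describes a particle which is trapped during the jumps of $T$. This is a basic model of subdiffusion \cite{MK}.

For a signed measure $a$ on $[0,\infty)$ we write $\hat a$ for its Laplace transform, $|a|$ for its variation and $\bar a(t)=a((t,\infty))$ for its tail. Functions on $(0,\infty)$ are extended by zero and identified with the measures of which they are densities. The mean and the potential measure of $T$ are
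\[
 \mu=\EE T(1)=\int_0^\infty\bar\nu(x)\,dx\leq\infty,\qquad U(dx)=\int_0^\infty\PP(T(s)\in dx)\,ds .
\]
If $\mu<\infty$, we put $\Pi(dx)=\mu^{-1}\bar\nu(x)\,dx$. A fixed level $t>0$ is a.s.\ crossed by a jump, and for bounded measurable $g$
\begin{equation}\label{passage}
 \EE\, g\big(T(S(t))-t\big)=U*G(t),\qquad G(v)=\int_{(v,\infty)}g(z-v)\,\nu(dz),
\end{equation}
see \cite[Section III.2]{Bertoin}. In particular, $U*\bar\nu=1$ on $(0,\infty)$.

If $\mu<\infty$, an initial delay with law $\Pi$ makes the increments of $X$ stationary. The main theorem of Magdziarz and Schilling \cite[Section 3]{MS} says that the increments over unit intervals are then ergodic and mixing. It gives no rate and no uniformity over events, and it excludes the case $\mu=\infty$.

Stronger results are known for related renewal structures with a spread-out step distribution, that is, one with a non-singular convolution power. Absolute regularity and bounds on its rate are treated by Berbee \cite{Berbee79,Berbee87} and Heinrich \cite{Heinrich}. D\"oring and Trottner \cite{DT} give polynomial and exponential upper bounds for overshoots of L\'evy and Markov additive processes under regularity assumptions. Precise expansions of the renewal measure are obtained by Banach algebra methods in \cite{Frenk,Sgibnev}. The Bernoulli property is known for mixing Markov shifts of kernel type \cite{OS}, and Spinka \cite{Spinka} has finitary isomorphisms for spread-out regenerative processes with exponential tails. Exactness of suspension semiflows is studied in \cite{Ledrappier}, and renewal flows with infinite measure in \cite{FT,MT}.

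The plan of the paper is as follows. In Section 2 we replace mixing by the Bernoulli property, with no additional hypothesis, and we extend the theorem of \cite{MS} to infinite mean. There we adapt known techniques. Section 3 contains the main result, Theorem \ref{main}: necessary and sufficient conditions for $\alpha$- and $\beta$-mixing, and the exact asymptotics of both coefficients. We also show that the sequence studied in \cite{MS} can fail to be $\alpha$-mixing. The upper bounds on $\beta$ for non-singular $U$ are, in substance, contained in the works just quoted. To our knowledge, the criterion for $\alpha$-mixing, the rates for singular $U$, the exact constants in both coefficients and the counterexample are new. Cram\'er's condition, which appears in the criterion, has a similar role in renewal theory \cite{Stone} and for random walks on compact groups \cite{Rosenblatt}.

\section{Ergodic properties}

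Let $T_0\geq0$ be independent of $T$ and $B$. For $t\geq0$ and $n=0,1,\dots$ put
\begin{gather*}
 \tS(t)=\inf\{s>0:T_0+T(s)>t\},\qquad R(t)=T_0+T(\tS(t))-t,\\
 \tX(t)=B(\tS(t)),\qquad \tY(n)=\tX(n+1)-\tX(n).
\end{gather*}
We write $\PP_x$ when $T_0=x$, and $\QQ=\int_0^\infty\PP_x\,\bar\nu(x)\,dx$. If $\mu<\infty$, then $\tP=\QQ/\mu$ is the probability measure used in \cite{MS}. Let $\theta_tw=w(t+\cdot)-w(t)$, and let $\cF_I$ be the completed $\sigma$-algebra generated by the increments of $\tX$ within the interval $I$. Given $\tS$, the $\tY(n)$ are independent centred normal variables with variances $\Delta_n=\tS(n+1)-\tS(n)$. Since $B$ has no intervals of constancy, we have a.s.
\begin{equation}\label{observe}
\begin{gathered}
 t+R(t)=\inf\{v>t:\tX(v)\neq\tX(t)\},\\
 \tY(n)=\dots=\tY(n+K-1)=0\iff R(n)\geq K .
\end{gathered}
\end{equation}

Apply the strong Markov property of $(T,B)$ at $\tS(t)$. Given the history up to that time, $(\theta_t\tX,R(t+\cdot))$ has the law of $(\tX,R)$ under $\PP_{R(t)}$. With $g\geq0$ and $G$ as in \eqref{passage}, and any $H\geq0$, we get
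\begin{align}
 \int_0^\infty H(y)\,\EE_yg(R(t))\,dy&=\int_0^\infty H(t+y)g(y)\,dy+H*U*G(t),\label{basic}\\
 \bar G(t)&=\int_0^\infty\bar\nu(t+y)g(y)\,dy.\label{Gtail}
\end{align}
For $H=\bar\nu$ the right-hand side of \eqref{basic} equals $\int G=\int g\bar\nu$. Hence $R$ and the increments of $\tX$ are stationary under $\QQ$, whether or not $\mu$ is finite.

For $A\in\cF_{[0,s]}$ and $A'=\{\theta_{s+t}\tX\in E\}$ define $H$ and $g$ by
\begin{equation}\label{Hg}
 \QQ(A,\,R(s)\in dy)=H(y)\,dy,\qquad g(y)=\PP_y(\tX\in E).
\end{equation}
Then $0\leq H,G\leq\bar\nu$, $\int H=\QQ(A)$ and $\int G=\QQ(A')$, and $\QQ(A\cap A')$ is given by \eqref{basic}.

Recall that a one-sided shift is \emph{exact} if every tail event is null or has null complement. For a probability measure, exactness implies mixing of all orders. An invertible system is \emph{Bernoulli} if it is isomorphic to the shift of an i.i.d.\ sequence.

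For laws on words of length $M$, let $\bar d_M$ be the minimum, over all couplings, of the expected proportion of disagreements. A finite-valued stationary sequence $(Z_n)$ is \emph{very weak Bernoulli} if the expected $\bar d_M$-distance between the law of $(Z_m,\dots,Z_{m+M-1})$ and its conditional law given $(Z_0,\dots,Z_{m-1})$ tends to $0$ as $M\to\infty$, uniformly in $m$. We use three theorems of Ornstein \cite{Ornstein,OW87}. Very weak Bernoulli sequences are Bernoulli. A system generated by an increasing sequence of Bernoulli factors is Bernoulli. All Bernoulli shifts of infinite entropy are isomorphic, and so are all measurable flows whose time-one map is such a shift.

\begin{theorem}\label{bernoulli}
\textup{(i)} For every $\mu\leq\infty$ the law of $\tY$ under $\QQ$ is $\sigma$-finite, and the shift is conservative and exact.

\smallskip
\textup{(ii)} If $\mu<\infty$, the two-sided extension of $\tY$ is Bernoulli with infinite entropy. Moreover, the flow $(\theta_t)$ on the two-sided extension of $\tX$ is isomorphic to the flow $(\theta_t)$ on two-sided Brownian motion.
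\end{theorem}

\begin{proof}
(i) The set $\{\tY(0)\neq0\}$ has measure $\int_0^1\bar\nu<\infty$, and almost every orbit visits it infinitely often because $\tS(t)\to\infty$. This gives $\sigma$-finiteness and, by Maharam's recurrence theorem \cite[Section 1.1]{Aaronson}, conservativity.

Let $E$ be a tail set and $h(x)=\PP_x(\tY\in E)$. Cut $(T,B)$ into i.i.d.\ blocks of increments over unit time intervals. Permuting finitely many blocks changes only finitely many $\tY(n)$, so $h(x)\in\{0,1\}$ by the Hewitt--Savage law. The conditional probability of $\{\tY\in E\}$ given $(T,B)$ on $[0,s]$ is $h(x+T(s))$. Hence $h(x+T(s))=h(x)$ a.s. Since $0<T(s)\to0$ as $s\downarrow0$, Fubini's theorem provides arbitrarily small $y>0$ with $h(\cdot+y)=h$ a.e. For such $y$ the average $y^{-1}\int_x^{x+y}h$ does not depend on $x$. Thus $h$ is a.e.\ constant, and exactness follows.

\medskip\noindent
(ii) We combine an $\varepsilon$-coupling \cite{Thorisson} with the approach of \cite{OW73}. Fix $k$ and cut $\mathbb R$ into cells at the points $\pm l2^{-k}$, $1\leq l\leq k2^k$. Let $Z_n$ record the cells of $\tX(n+j2^{-k})-\tX(n)$, $1\leq j\leq2^k$. Let $\lambda_x^M$ be the law of $(Z_0,\dots,Z_{M-1})$ under $\PP_x$. By the Markov property and the convexity of $\bar d_M$, the expected distance in the definition of very weak Bernoulli is at most
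\[
 d_M=\iint\bar d_M(\lambda^M_x,\lambda^M_{x'})\,\Pi(dx)\,\Pi(dx').
\]

Fix $\eta\in(0,1)$ and take an independent copy $(T_0',T')$ of $(T_0,T)$. The random walk $T(j)-T'(j)$ is centred and non-lattice, so it visits every open interval \cite[Section VI.10]{Feller}. Let $\tau$ be the first integer time at which $\delta=T_0'+T'(\tau)-T_0-T(\tau)$ satisfies $|\delta|<\eta$. After $\tau$ replace the increments of $T'$ by those of $T$, and build $\tX'$ and $Z'_n$ with the same Brownian motion $B$. Given $(T_0,T_0')=(x,x')$, this couples $\PP_x$ and $\PP_{x'}$, and
\[
 \tX'(t+\delta)=\tX(t)\quad\text{for }t\geq T_0+T(\tau).
\]
So if $n-1\geq T_0+T(\tau)$ and $Z_n\neq Z_n'$, then one of the continuous functions $v\mapsto\tX(v+j2^{-k})-\tX(v)$ takes a cut point as a value on $[n-\eta,n+\eta]$. The probability $p(\eta)$ of the latter event does not depend on $n\geq1$. Therefore $\limsup_Md_M\leq p(\eta)$. The increments of $\tX$ have no atoms outside $0$, so $p(\eta)\to0$ as $\eta\to0$. Hence $(Z_n)$ is Bernoulli.

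These factors increase with $k$ and generate all increments of $\tX$, so $\theta_1$ is Bernoulli. Using only $j=2^k$ we get the same for $\tY$. By conditional independence, the entropy of either system is at least the conditional entropy of the cell of $\tY(0)$ given $\Delta_0$. This tends to infinity with $k$, since $\tP(\Delta_0>0)>0$. For Brownian motion, $\theta_1$ is clearly Bernoulli with infinite entropy. The isomorphism theorem finishes the proof.
\end{proof}

For an infinite measure, mixing requires a normalization. Put $\varrho(t)=U((t,t+1])$ and consider the condition
\begin{equation}\label{srt}
 U((t,t+v])\sim v\varrho(t)\quad\text{as }t\to\infty,\text{ for every }v>0 .
\end{equation}
For $\mu<\infty$ this follows from Blackwell's theorem. For regularly varying $\bar\nu$ it follows from the strong renewal theorem, whose range of validity is described in \cite{Erickson,CD}. For $f(u)=u^\gamma$, $0<\gamma<1$, it holds with $\varrho(t)\sim t^{\gamma-1}/\Gamma(\gamma)$.

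\begin{theorem}\label{krickeberg}
Assume \eqref{srt} and put $\mathbf Y_n=(\tY(n),\dots,\tY(n+K-1))$, where $K\geq1$. For all Borel sets $E,E'\subset\mathbb R^K\setminus\{0\}$,
\[
 \lim_{n\to\infty}\frac{\QQ(\mathbf Y_0\in E,\ \mathbf Y_n\in E')}{\varrho(n)}=\QQ(\mathbf Y_0\in E)\,\QQ(\mathbf Y_0\in E').
\]
\end{theorem}

\begin{proof}
By \eqref{srt}, $\varrho(t+v)\sim\varrho(t)$ for every $v$, and $\phi*U(t)/\varrho(t)\to\int\phi$ for continuous $\phi$ with compact support. Use \eqref{basic} and \eqref{Hg} with $s=K$, and replace $H$ and $G$ by smaller bounded functions with compact support. Their convolution is continuous. Letting them increase to $H$ and $G$, we see that the lower limit is at least $\int H\int G$, the asserted value.

Next let $E=E'=\mathbb R^K\setminus\{0\}$ and $q=\bar\nu\one_{(0,K)}$. From \eqref{passage} and $U*\bar\nu=1$ we get
\[
 q*U(t+K)=\PP_0(R(t)\leq K)\leq\frac{U([t,t+K+1])}{U([0,1])}=O(\varrho(t)),
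\]
where the inequality is the strong Markov property. By \eqref{observe}, the numerator in the theorem equals $q*q*U(n+K)$ for $n>K$. Split the first factor as $q\wedge j+(q-j)^+$. The function $(q\wedge j)*q$ is continuous with compact support, and the remaining term is at most $C\varrho(n)\int(q-j)^+$. Letting $j\to\infty$ we obtain the limit $(\int q)^2$, as claimed.

In general, split this last event into four parts according to $E$, $E'$ and their complements in $\mathbb R^K\setminus\{0\}$. The four lower bounds add up to the limit of the sum, so each of them is a limit.
\end{proof}

\section{Strong mixing properties}

From now on $\mu<\infty$, and we work under $\tP$. We refer to \cite{Bradley} for background on mixing coefficients. For $\sigma$-algebras $\mathcal A$, $\mathcal A'$ let
\[
 \alpha(\mathcal A,\mathcal A')=\sup_{A\in\mathcal A,\,A'\in\mathcal A'}\big|\tP(A\cap A')-\tP(A)\tP(A')\big|.
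\]
Let $\beta(\mathcal A,\mathcal A')$ be the largest difference, over sets in $\mathcal A\otimes\mathcal A'$, between the joint law and the product of the marginals. One always has $\alpha\leq1/4$ and $2\alpha\leq\beta\leq1$. For $t>0$ and $n\geq1$ put
\begin{align*}
 \alpha(t)&=\sup_{s>0}\alpha\big(\cF_{[0,s]},\cF_{[s+t,\infty)}\big),\\
 \alpha_Y(n)&=\sup_{k\geq1}\alpha\big(\sigma(\tY(j):j<k),\,\sigma(\tY(j):j\geq k+n)\big),
\end{align*}
and define $\beta(t)$, $\beta_Y(n)$ in the same way. Clearly $\alpha_Y(n)\leq\alpha(n)$ and $\beta_Y(n)\leq\beta(n)$.

Two conditions will be decisive:
\begin{gather}
 \liminf_{|\xi|\to\infty}|f(i\xi)|>0,\tag{C}\label{C}\\
 U\text{ is not singular with respect to Lebesgue measure}.\tag{S}\label{S}
\end{gather}
Let $F$ be the law of $T$ at an independent standard exponential time. Then $\hat F=1/(1+f)$ and $U=\sum_{j\geq1}F^{*j}$. Thus \eqref{S} says that $F$ is spread out, and it implies \eqref{C} by the Riemann--Lebesgue lemma.

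The jumps of size at least $\eta>0$ form a compound Poisson process. Hence the convolution of the law of $T(s)$ with $\nu|_{[\eta,\infty)}$ is absolutely continuous with respect to the law of $T(s)$. It follows that
\begin{equation}\label{Unu}
 U*\nu\ll U .
\end{equation}
In particular, \eqref{S} holds whenever $\nu$ is not singular.

The law $\Pi$ is \emph{subexponential} if it has unbounded support and $\overline{\Pi*\Pi}(t)\sim2\bar\Pi(t)$. This covers regularly varying, lognormal and stretched exponential tails.

\begin{theorem}\label{main}
\textup{(i)} If \eqref{C} holds, then $\alpha(t)\to0$; otherwise $\alpha(t)=1/4$ for all $t$. If \eqref{S} holds, then $\beta(t)\to0$; otherwise $\beta(t)=1$ for all $t$.

\smallskip
\textup{(ii)} Let $\Pi$ be subexponential. Then, as $n\to\infty$,
\begin{align*}
 \alpha_Y(n)\sim\alpha(n)&\sim\frac1\mu\int_n^\infty\bar\nu(x)\,dx\qquad\text{under \eqref{C}},\\
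 \beta_Y(n)\sim\beta(n)&\sim\frac2\mu\int_n^\infty\bar\nu(x)\,dx\qquad\text{under \eqref{S}}.
\end{align*}

\smallskip
\textup{(iii)} Assume \eqref{C} and let $r>0$. Each of the series $\sum n^{r-1}\alpha_Y(n)$ and $\sum n^{r-1}\alpha(n)$ converges if and only if $\int_1^\infty x^{r+1}\nu(dx)<\infty$. If $\nu|_{[1,\infty)}$ has an exponential moment, then $\alpha(t)$ decays exponentially. Under \eqref{S} the same statements hold for $\beta_Y$ and $\beta$.
\end{theorem}

One might hope that sampling at integer times makes \eqref{C} superfluous. This is not so, even for bounded jumps.

\begin{theorem}\label{counter}
Let $\nu=\sum_{k\geq1}\delta_{x_k}$ with $x_k=2^{-k!}/\sqrt2$. Then $\alpha_Y(n)=1/4$ for all $n$.
\end{theorem}

The proofs rest on four lemmas. Put $I_k=[k,k+1)$ and $[a]=\sum_{k\geq0}a(I_k)\delta_k$. To treat all rates at once, we let $\cM$ be any of the following classes of finite positive measures $a$ on $[0,\infty)$:
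\begin{enumerate}
\item[(a)] all of them;
\item[(b)] those with a finite moment of order $r$, provided that $\Pi$ has one;
\item[(c)] those with some exponential moment, provided that $\Pi$ has one;
\item[(d)] those with $\bar a(t)=O(\bar\Pi(t))$ and $a([t,t+1])=o(\bar\Pi(t))$, provided that $\Pi$ is subexponential.
\end{enumerate}

\begin{lemma}\label{classes}
The class $\cM$ contains $\Pi$ and all finite measures with an exponential moment. It is stable under sums, positive multiples, convolutions and passage to smaller measures, and $a\in\cM$ if and only if $[a]\in\cM$. If $a\in\cM$ has mass less than $1$, then $\sum_{j\geq0}a^{*j}\in\cM$. In case \textup{(d)}, for every $m\in\cM$,
\begin{equation}\label{product}
 \overline{a_1*a_2}(t)=\hat a_1(0)\,\bar a_2(t)+\hat a_2(0)\,\bar a_1(t)+o(\bar\Pi(t))
\end{equation}
uniformly over signed measures with $|a_1|,|a_2|\leq m$.
\end{lemma}

\begin{proof}
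Cases (a)--(c) are elementary; in (b) use $(y_1+\dots+y_j)^r\leq j^r\sum y_l^r$. For (d) we need the following standard facts \cite[Chapters 2, 3]{FKZ}. First, $\bar\Pi(t+K)\sim\bar\Pi(t)$ for every $K$, and $e^{-\lambda t}=o(\bar\Pi(t))$ for every $\lambda>0$. Second, a law $\Pi_1$ with $\bar\Pi_1\sim C\bar\Pi$ is subexponential. Third, such a law satisfies Kesten's bound $\overline{\Pi_1^{*j}}\leq C_\eta(1+\eta)^j\bar\Pi_1$ for every $\eta>0$. The first fact gives all assertions except those involving convolutions.

For $t>2K$ the set $\{y_1+y_2>t\}$ is the disjoint union of its parts with $y_1\leq K$, with $y_2\leq K$, and $D=\{y_1>K,\ y_2>K,\ y_1+y_2>t\}$. The $a_1\otimes a_2$-measure of the first part is
\[
 \int_{[0,K]}\bar a_2(t-y)\,a_1(dy)=a_1([0,K])\,\bar a_2(t)+o(\bar\Pi(t)),
\]
because $m((t-K,t])=o(\bar\Pi(t))$. Replacing $a_1([0,K])$ by $\hat a_1(0)$ costs at most $\bar m(K)\bar m(t)$. The second part is symmetric. The sections of $D$ are half-lines and $\bar m\leq C\bar\Pi$, so
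\[
 m\otimes m(D)\leq C^2\,\Pi\otimes\Pi(D)\leq C^2\big(\overline{\Pi*\Pi}(t)-2(1-\bar\Pi(K))\bar\Pi(t)\big).
\]
The right-hand side is $C^2(2\bar\Pi(K)+o(1))\bar\Pi(t)$. Letting $K\to\infty$ proves \eqref{product}. Applying \eqref{product} at $t-1$ and $t+1$ shows that $\cM$ is stable under convolution.

Finally, let $a\in\cM$ have mass $\kappa\in(0,1)$. Then $a/\kappa$ is stochastically dominated by a law with tail $1\wedge C\bar\Pi$, so Kesten's bound gives $\overline{a^{*j}}\leq C'\kappa^{j/2}\bar\Pi$. Dominated convergence yields $\sum_ja^{*j}\in\cM$.
\end{proof}

If $U$ is singular, estimates in total variation are not available. We use local $L^2$-norms instead. For a function $\phi$ and a locally finite signed measure $a$ on $[0,\infty)$ put
\begin{gather*}
 L(\phi)=\sum_{k\geq0}\|\phi\|_{L^2(I_k)}\delta_k,\qquad N(a)=\sum_{k\geq0}N_k(a)\delta_k,\qquad\|a\|=\sum_{k\geq0}N_k(a),\\
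 N_k(a)=\sup\big\{\|a*\psi\|_{L^2(I_k)}:\ \psi\in L^2(I_0),\ \|\psi\|_2\leq1\big\}.
\end{gather*}
Decomposing $\phi$ over the intervals $I_j$, we get
\begin{equation}\label{norms1}
 L(a*\phi)\leq N(a)*L(\phi),\qquad N(a_1*a_2)\leq N(a_1)*N(a_2).
\end{equation}
For finite $a$, Young's inequality and Plancherel's theorem give
\begin{equation}\label{norms2}
 N(a)\leq(\delta_0+\delta_1)*[|a|],\qquad N_k(a)\leq\sup_{\xi\in\mathbb R}|\hat a(i\xi)| .
\end{equation}
From $U=F+F*U$ and $U*\bar\nu=1$ we also have
\begin{equation}\label{Fnu}
 F*\bar\nu=\bar F\quad\text{on }(0,\infty).
\end{equation}

The next lemma replaces Stone's decomposition of the renewal measure. The truncation in Step III is borrowed from Newman's proof of Wiener's lemma \cite{Newman}.

\begin{lemma}\label{decomposition}
Assume \eqref{C}. There is $c>0$ such that $b(dx)=F(dx)-c\bar F(x)\,dx$ and $V=\sum_{j\geq0}b^{*j}$ satisfy
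\begin{equation}\label{UV}
 \delta_0+U=V+c\,\one_{(0,\infty)}*V .
\end{equation}
The measures $F$, $|b|$, $m_F=\sum_{k\geq0}\bar F(k)\delta_k$ and $N(V)$ belong to $\cM$. Under \eqref{S}, also $|V|\in\cM$.
\end{lemma}

\begin{proof}
Step I. Let $\nu_1=\nu|_{[1,\infty)}$ have mass $\lambda$. Since $[\nu_1]\leq\mu\,\delta_1*[\Pi]$, we have $\nu_1\in\cM$. Let $\kappa$ be the $(1+\lambda)$-potential measure of the subordinator with L\'evy measure $\nu-\nu_1$. It has mass $1/(1+\lambda)$ and an exponential moment. Laplace transforms show that $F=\kappa*\sum_{j\geq0}(\kappa*\nu_1)^{*j}$, so $F\in\cM$. By \eqref{Fnu}, $\bar F(x)\,dx=\mu F*\Pi\in\cM$. Hence $|b|\in\cM$ for any $c$, and $m_F\in\cM$ because $\bar F$ is decreasing. By \eqref{norms2}, $N(b^{*j})\in\cM$ for every $j$.

\smallskip\noindent
Step II. We choose $c$ so that $\rho=\sup_\xi|\hat b(i\xi)|<1$. Let $\phi$ and $\psi$ be the Laplace transforms of $F$ and $\bar F$ at $i\xi$. They are continuous in $\xi$, bounded by $1$ and $\mu$, and equal to $1$ and $\mu$ at $\xi=0$. So there is $\xi_0>0$, independent of $c$, such that
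\[
 |\phi-c\psi|^2\leq1-c\mu+c^2\mu^2\qquad\text{for }|\xi|\leq\xi_0 .
\]
For $|\xi|>\xi_0$ we have $|\phi|\leq(1+|f(i\xi)|^2)^{-1/2}\leq\rho_0<1$. This follows from \eqref{C} and the fact that $f(i\xi)\neq0$ for $\xi\neq0$. Any $c<(1-\rho_0)/\mu$ will do.

The Laplace transform of $|b|$ is less than $1$ for large arguments, so the series $V$ converges locally in variation. Since $1-\hat b(u)=(1-\hat F(u))(1+c/u)$, we obtain \eqref{UV}.

\smallskip\noindent
Step III. Fix $\eta>0$ with $\rho+3\eta<1$. Write $b=b_1+b_2$, where $b_1$ is the restriction to $[0,K]$ and the integer $K$ is so large that $|b_2|$ has mass at most $\eta$. We have $N_k(b_1^{*l})=0$ for $k>lK$. By \eqref{norms2}, therefore, $\|b_1^{*l}\|\leq(lK+1)(\rho+\eta)^l$ and $\|b_2\|\leq2\eta$. The binomial formula and \eqref{norms1} give
\[
 \|b^{*j}\|\leq(jK+1)(\rho+3\eta)^j .
\]
Choose $J$ with $\|b^{*J}\|<1$. By Lemma \ref{classes},
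\[
 N(V)\leq\Big(\sum_{j<J}N(b^{*j})\Big)*\sum_{l\geq0}N(b^{*J})^{*l}\in\cM .
\]

\smallskip\noindent
Step IV. Under \eqref{S} the singular part of some $F^{*J}$ has mass less than $1$, and $b^{*J}$ has the same singular part. Hence $b^{*J}=b_0+\phi$, where $\phi$ is a bounded function with compact support and $|b_0|\leq|b|^{*J}$ has mass less than $1$. Iterating $V=\sum_{j<J}b^{*j}+\phi*V+b_0*V$, we find
\[
 |V|\leq\Big(\sum_{j<J}|b|^{*j}+|\phi*V|\Big)*\sum_{l\geq0}|b_0|^{*l}.
\]
Since $[|\phi*V|]\leq L(\phi*V)\leq N(V)*L(\phi)\in\cM$, we conclude that $|V|\in\cM$.
\end{proof}

We can now prove a renewal theorem which is uniform over all measurable $H$ and $G$ with $0\leq H,G\leq\bar\nu$.

\begin{lemma}\label{key}
\textup{(i)} Assume \eqref{C}. There is $m\in\cM$ such that for all such $H$, $G$ and $t>0$
\begin{equation}\label{key1}
 \big|H*U*G(t)-\mu^{-1}\hat H(0)\hat G(0)\big|\leq\bar m(t).
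\end{equation}
In case \textup{(d)} we have, uniformly in $H$ and $G$,
\begin{equation}\label{key2}
\begin{aligned}
 \mu\,H*U*G(t)={}&(1+\bar\Pi(t))\hat H(0)\hat G(0)\\
 &-\hat H(0)\bar G(t)-\hat G(0)\bar H(t)+o(\bar\Pi(t)).
\end{aligned}
\end{equation}

\textup{(ii)} Under \eqref{S} both statements also hold with $H$ replaced by $\delta_0$.
\end{lemma}

\begin{proof}
Call a family of functions $w$ \emph{dominated} if one $m\in\cM$ satisfies $\sup_{I_k}|w|\leq m(\{k\})$ for all $k$ and all members of the family. In case (d) such functions are uniformly $o(\bar\Pi)$. By \eqref{Fnu}, $F*H$ and $F*G$ are bounded by $\bar F$. Moreover, for every positive measure $a$,
\begin{equation}\label{supbound}
 \sup_{I_k}\,a*\bar F\leq\big((\delta_0+\delta_1)*[a]*m_F\big)(\{k\}).
\end{equation}

In (i) put $a=(F*H)*(F*G)$, so that $H*U*G=H*F*G+(\delta_0+U)*a$. The functions $H*F*G\leq\bar\nu*\bar F$ are dominated by \eqref{supbound}, and so they can be absorbed into the error terms. Let $w=V*a=(F*H)*(V*F*G)$. The Cauchy--Schwarz inequality and \eqref{norms1} give
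\[
 \sup_{I_k}|w|\leq\big((\delta_0+\delta_1)*m_F*N(V)*m_F\big)(\{k\}),
\]
so the functions $w$ are dominated. In (ii) put $a=F*G$, so that $U*G=(\delta_0+U)*a$. Here $w=V*a$ is dominated by \eqref{supbound}, since $|w|\leq|V|*\bar F$.

In both cases $w-b*w=a$ and $\hat b(0)=1-c\mu$. Hence $c\mu\,\hat w(0)=\hat a(0)=\hat H(0)\hat G(0)$, and \eqref{UV} yields
\begin{equation}\label{remainder}
 (\delta_0+U)*a(t)=\mu^{-1}\hat a(0)+w(t)-c\,\bar w(t).
\end{equation}
This proves \eqref{key1}.

Consider case (d). Since $m_F\in\cM$, we have $\bar F=o(\bar\Pi)$. So \eqref{product} gives
\[
 \bar b=\bar F-c\mu\,\overline{F*\Pi}=-c\mu\bar\Pi+o(\bar\Pi),\qquad \bar a=\hat H(0)\bar G+\hat G(0)\bar H+o(\bar\Pi).
\]
Taking tails in $w-b*w=a$ and using \eqref{product} once more, we get
\[
 c\mu\,\bar w=\bar a+\hat w(0)\bar b+o(\bar\Pi)=\bar a-\hat a(0)\bar\Pi+o(\bar\Pi).
\]
All these errors are uniform. Substitution into \eqref{remainder} gives \eqref{key2}.
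\end{proof}

The last lemma identifies the obstruction to mixing. If $f(i\xi)$ is small, then the phase $e^{i\xi T}$ is remembered for a long time.

\begin{lemma}\label{phase}
There is an absolute constant $C$ such that $s_0|f(i\xi)|\leq1$ implies
\[
 \EE\sup_{s\leq s_0}\big|e^{-i\xi T(s)}-1\big|^2\leq Cs_0|f(i\xi)| .
\]
\end{lemma}

\begin{proof}
The martingale $Z(s)=e^{-i\xi T(s)+sf(i\xi)}$ satisfies $\EE|Z(s)-1|^2=e^{2s\Re f(i\xi)}-1$ and $|Z(s)-e^{-i\xi T(s)}|=|e^{sf(i\xi)}-1|$. Apply Doob's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Step I: upper bounds. Assume \eqref{C} and take $A$, $A'$, $H$, $g$ as in \eqref{Hg}. The first term on the right of \eqref{basic} lies in $[0,\mu\bar\Pi(t)]$. So \eqref{key1} gives
\[
 \alpha(t)\leq\bar\Pi(t)+\mu^{-1}\bar m(t).
\]
Now assume \eqref{S} and put
\[
 d(v)=\sup_{0\leq g\leq1}\Big|\EE_0g(R(v))-\int g\,d\Pi\Big|.
\]
By \eqref{passage} and Lemma \ref{key}(ii), $d\leq\bar m$ for some $m\in\cM$. Conditioning on the history up to $\tS(s)$, we obtain
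\begin{equation}\label{betabound}
 \beta(t)\leq\bar\Pi(t)+\int_0^td(t-y)\,\Pi(dy)\leq\bar\Pi(t)+\overline{m*\Pi}(t).
\end{equation}
The classes (a), (b) and (c) now give the convergence in (i) and the sufficiency statements in (iii).

\medskip\noindent
Step II: exact asymptotics. Let $\Pi$ be subexponential and assume \eqref{C}. On the event $\{R(s)>t\}$ a single trap covers the whole gap $[s,s+t]$. This event has probability $\bar\Pi(t)$. By the Markov property and \eqref{Gtail}, its intersections with $A$, $A'$ and $A\cap A'$ have probabilities
\[
 \mu^{-1}\bar H(t),\qquad\mu^{-1}\bar G(t),\qquad\mu^{-1}\int_0^\infty H(t+y)g(y)\,dy .
\]
Therefore \eqref{basic} and \eqref{key2} combine to
\begin{equation}\label{onetrap}
\begin{aligned}
 &\tP(A\cap A')-\tP(A)\tP(A')\\
 &\qquad=\tilde\EE\Big[\big(\one_A-\tP(A)\big)\big(\one_{A'}-\tP(A')\big);\,R(s)>t\Big]+o(\bar\Pi(t)),
\end{aligned}
\end{equation}
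uniformly in $s$, $A$ and $A'$. In particular, $\alpha(t)\leq(1+o(1))\bar\Pi(t)$.

For the lower bound take $s=K$, $t=n$ and
\begin{equation}\label{zeros}
 A=\{\tY(j)=0,\ 0\leq j<K\},\qquad A'=\{\tY(K+n+j)=0,\ 0\leq j<K\}.
\end{equation}
By \eqref{observe}, both events have probability $\bar\Pi(K)$, and
\[
 \{T_0>2K+n\}\subset A\cap A'\cap\{R(K)>n\}\quad\text{a.s.}
\]
Since $\bar\Pi(2K+n)\sim\bar\Pi(n)$, the right-hand side of \eqref{onetrap} is $((1-\bar\Pi(K))^2+o(1))\bar\Pi(n)$. Letting $K\to\infty$ we get $\alpha_Y(n)\sim\alpha(n)\sim\bar\Pi(n)$.

Under \eqref{S}, Lemma \ref{key}(ii) gives
\[
 \EE_0g(R(v))-\int g\,d\Pi=\bar\Pi(v)\int g\,d\Pi-\mu^{-1}\bar G(v)+o(\bar\Pi(v)).
\]
Both $\bar\Pi(v)\int g\,d\Pi$ and $\mu^{-1}\bar G(v)$ lie in $[0,\bar\Pi(v)]$. So for every $\eta>0$ there is $K$ with $d(v)\leq(1+\eta)\bar\Pi(v)$ for $v>K$. By \eqref{betabound},
\begin{align*}
 \beta(t)&\leq\bar\Pi(t)+(1+\eta)\big(\overline{\Pi*\Pi}(t)-\bar\Pi(t)\big)+\Pi([t-K,t])\\
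 &=(2+\eta+o(1))\bar\Pi(t).
\end{align*}
Together with $\beta(n)\geq\beta_Y(n)\geq2\alpha_Y(n)$, this proves (ii).

\medskip\noindent
Step III: necessity in (iii). The events \eqref{zeros} with $K=n$ show that $\bar\Pi(3n)\leq\bar\Pi(n)^2+\alpha_Y(n)$. Suppose that $\sum n^{r-1}\alpha_Y(n)<\infty$ and put $\Sigma_M=\sum_{n=1}^Mn^{r-1}\bar\Pi(n)$. Since $\bar\Pi$ decreases to $0$,
\[
 \Sigma_M\leq\Sigma_{3M}\leq C+C\sum_{n=1}^Mn^{r-1}\bar\Pi(3n)\leq C'+\tfrac12\Sigma_M ,
\]
with constants independent of $M$. So $\Pi$ has a finite moment of order $r$, which means that $\int_1^\infty x^{r+1}\nu(dx)<\infty$. The other three coefficients dominate $\alpha_Y$.

\medskip\noindent
Step IV: necessity in (i). Fix $s,t>0$ and put $D=s+t+R(s+t)$. By \eqref{observe}, $T_0\wedge s$ is $\cF_{[0,s]}$-measurable and $D$ is $\cF_{[s+t,\infty)}$-measurable. Also, $D-T_0=T(\tS(s+t))$.

If \eqref{C} fails, choose $\xi_k\to\infty$ with $f(i\xi_k)\to0$. By Lemma \ref{phase}, $e^{i\xi_k(D-T_0)}\to1$ in probability. By the Riemann--Lebesgue lemma, $\xi_kT_0$ is asymptotically uniform modulo $2\pi$, also conditionally on $T_0<s$. Hence the events
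\[
 A_k=\{T_0<s,\ \cos\xi_kT_0>0\},\qquad A_k'=\{\cos\xi_kD>0\}
\]
satisfy $\tP(A_k)\to\frac12\Pi([0,s))$, $\tP(A'_k)\to\frac12$ and $\tP(A_k\setminus A'_k)\to0$. Thus $\alpha(t)\geq\frac14\Pi([0,s))$.

If \eqref{S} fails, let $\Lambda$ be a Borel set of Lebesgue measure zero carrying $U$. By \eqref{passage} and \eqref{Unu}, $T(S(v))\in\Lambda$ a.s.\ for each $v>0$. So the set $\{(x,y):x<s,\ y-x\in\Lambda\}$ has probability $\Pi([0,s))$ under the law of $(T_0\wedge s,D)$. It is null under the product of the marginals, since $D$ has a density. Thus $\beta(t)\geq\Pi([0,s))$. In both cases it remains to let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We show that the phase of $T_0$ can be recovered from two distant blocks of $\tY$. Put $\xi=2\pi/x_k$ and $M=\lceil\xi^{13}\rceil$, and let $k\to\infty$. The constants below do not depend on $k$, and $O_P$, $o_P$ refer to bounds in probability.

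Since $\xi x_j\in2\pi\mathbb Z$ for $j\leq k$, we have $|f(i\xi)|\leq2\xi x_{k+1}$, and so $M^3|f(i\xi)|\to0$. Let $\chi(y)=e^{i\xi(y-\lfloor y\rfloor)}$. This function has period $1$ and Fourier coefficients
\[
 \chi_j=\frac{e^{i\xi}-1}{i(\xi-2\pi j)} .
\]
The distance from $j\sqrt2$ to $\mathbb Z$ is at least $1/(3|j|)$ for integers $j\neq0$. Consequently,
\begin{equation}\label{dioph}
 |\chi_0|\geq c\,\xi^{-2},\qquad\Re f(2\pi ij)\geq1-\cos(2\pi jx_1)\geq c\,j^{-2}\quad(j\neq0).
\end{equation}
Define
\[
 W_l=\frac{\mu}{M\chi_0}\sum_{n=l}^{l+M-1}\tY(n)^2e^{-i\xi n}.
\]
We claim that $W_0=e^{-i\xi T_0}+o_P(1)$.

The variables $\tY(n)^2-\Delta_n$ are centred and uncorrelated, with variance $2\tilde\EE\Delta_0^2\leq2\EE S(1)^2<\infty$. Moreover, $\tS(M)=M/\mu+O_P(M^{1/2})$, because $T(1)$ has finite variance. Hence
\begin{align*}
 \sum_{n<M}\tY(n)^2e^{-i\xi n}
 &=\int_0^{\tS(M)}e^{-i\xi\lfloor T_0+T(s)\rfloor}\,ds+O_P(M^{1/2})\\
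 &=\int_0^{M/\mu}e^{-i\xi(T_0+T(s))}\chi(T_0+T(s))\,ds+O_P(M^{1/2})\\
 &=e^{-i\xi T_0}\Big(\frac{M\chi_0}{\mu}+\Psi(T_0)\Big)+O_P(M^{1/2}),
\end{align*}
where the last step uses Lemma \ref{phase} and
\[
 \Psi(x)=\int_0^{M/\mu}\big(\chi(x+T(s))-\chi_0\big)\,ds .
\]
By independence of increments,
\[
 \EE\Big|\int_0^{M/\mu}e^{2\pi ijT(s)}\,ds\Big|^2\leq\min\Big\{\frac{M^2}{\mu^2},\frac{2M}{\mu\Re f(2\pi ij)}\Big\}.
\]
Put $J=M^{1/3}\geq\xi$. Then $\sum_j|\chi_j|^2=1$ and $\sum_{|j|>J}|\chi_j|^2\leq C/J$. Parseval's identity and \eqref{dioph} give
\[
 \int_0^1\EE|\Psi(x)|^2\,dx\leq C\big(MJ^2+M^2/J\big)=2CM^{5/3}.
\]
Now $M^{5/6}=o(M|\chi_0|)$ by \eqref{dioph}, and $T_0\in[0,1]$ has a fixed density and is independent of $T$. Therefore $\Psi(T_0)=o_P(M|\chi_0|)$, and the claim follows.

Fix $n$ and let $l=M+n$. By stationarity, $W_l=e^{-i\xi(l+R(l))}+o_P(1)$. Here $l+R(l)=T_0+T(\tS(l))$, and $\tS(l)\leq2M/\mu$ with probability tending to $1$. So Lemma \ref{phase} gives $W_l=e^{-i\xi T_0}+o_P(1)$. Since $\xi T_0$ is asymptotically uniform modulo $2\pi$, the events $\{\Re W_0>0\}$ and $\{\Re W_l>0\}$, as well as their intersection, have probabilities tending to $1/2$. Hence $\alpha_Y(n)=1/4$.
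\end{proof}

\begin{rem}
The two conditions in Theorem \ref{main} are different. Let $\nu=\sum_{k\geq1}\delta_{2^{-k}}$. For $\xi\geq\pi$ some $2^{-k}\xi$ lies in $[\pi/2,\pi]$, so $\Re f(i\xi)\geq1$ and \eqref{C} holds. On the other hand, $T(s)=\sum_k2^{-k}P_k$ with i.i.d.\ Poisson variables $P_k$. By the ergodic theorem, the Ces\`aro means of $e^{-2\pi i2^nT(s)}$ converge a.s.\ to $e^{-sf(2\pi i)}\neq0$. For Lebesgue-almost every $x$ the means of $e^{-2\pi i2^nx}$ converge to $0$. Thus $U$ is singular. In this example $\alpha(t)$ decays exponentially while $\beta(t)\equiv1$.
\end{rem}

\begin{rem}
The criteria in Theorem \ref{main}(i) concern the increments in continuous time. For the single sequence $\tY$, the conditions \eqref{C} and \eqref{S} are sufficient, and by Theorem \ref{counter} they cannot simply be omitted. We do not have a necessary and sufficient condition for $\alpha_Y(n)\to0$, and we do not know whether \eqref{C} alone implies $\beta_Y(n)\to0$.
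\end{rem}

\begin{thebibliography}{99}

\bibitem{Aaronson} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., Providence, 1997.

\bibitem{Berbee79} H. Berbee, \emph{Random walks with stationary increments and renewal theory}, Math. Centre Tracts 112, Amsterdam, 1979.

\bibitem{Berbee87} H. Berbee, \emph{Convergence rates in the strong law for bounded mixing sequences}, Probab. Theory Related Fields \textbf{74} (1987), 255--270.

\bibitem{Bertoin} J. Bertoin, \emph{L\'evy processes}, Cambridge Univ. Press, 1996.

\bibitem{Bradley} R. C. Bradley, \emph{Basic properties of strong mixing conditions. A survey and some open questions}, Probab. Surv. \textbf{2} (2005), 107--144.

\bibitem{CD} F. Caravenna and R. Doney, \emph{Local large deviations and the strong renewal theorem}, Electron. J. Probab. \textbf{24} (2019), no. 72.

\bibitem{DT} L. D\"oring and L. Trottner, \emph{Stability of overshoots of Markov additive processes}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2102.03238.

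\bibitem{Erickson} K. B. Erickson, \emph{Strong renewal theorems with infinite mean}, Trans. Amer. Math. Soc. \textbf{151} (1970), 263--291.

\bibitem{Feller} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, 2nd ed., Wiley, New York, 1971.

\bibitem{FT} A. M. Fisher and M. Talet, \emph{Asymptotic self-similarity and order-two ergodic theorems for renewal flows}, arXiv:1304.0816.

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary, \emph{An introduction to heavy-tailed and subexponential distributions}, 2nd ed., Springer, New York, 2013.

\bibitem{Frenk} J. B. G. Frenk, \emph{On Banach algebras, renewal measures and regenerative processes}, CWI Tract 38, Amsterdam, 1987.

\bibitem{Heinrich} L. Heinrich, \emph{Bounds for the absolute regularity coefficient of a stationary renewal process}, Yokohama Math. J. \textbf{40} (1992), 25--33.

\bibitem{Ledrappier} F. Ledrappier, \emph{En g\'en\'eral, un semi-flot sp\'ecial est exact}, Ann. Inst. H. Poincar\'e Sect. B \textbf{14} (1978), 465--478.

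\bibitem{MS} M. Magdziarz and R. L. Schilling, \emph{Asymptotic properties of Brownian motion delayed by inverse subordinators}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4485--4501; arXiv:1311.6043.

\bibitem{MT} I. Melbourne and D. Terhesiu, \emph{Renewal theorems and mixing for non Markov flows with infinite measure}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020), 449--476.

\bibitem{MK} R. Metzler and J. Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. \textbf{339} (2000), 1--77.

\bibitem{Newman} D. J. Newman, \emph{A simple proof of Wiener's $1/f$ theorem}, Proc. Amer. Math. Soc. \textbf{48} (1975), 264--265.

\bibitem{Ornstein} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale Univ. Press, New Haven, 1974.

\bibitem{OS} D. S. Ornstein and P. C. Shields, \emph{Mixing Markov shifts of kernel type are Bernoulli}, Adv. Math. \textbf{10} (1973), 143--146.

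\bibitem{OW73} D. S. Ornstein and B. Weiss, \emph{Geodesic flows are Bernoullian}, Israel J. Math. \textbf{14} (1973), 184--198.

\bibitem{OW87} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Rosenblatt} M. Rosenblatt, \emph{Markov processes. Structure and asymptotic behavior}, Springer, New York, 1971.

\bibitem{Sgibnev} M. S. Sgibnev, \emph{A Stone-type decomposition of the renewal measure with exact asymptotics of the summands}, Yokohama Math. J. \textbf{58} (2012).

\bibitem{Spinka} Y. Spinka, \emph{Finitary isomorphisms of renewal point processes and continuous-time regenerative processes}, arXiv:1912.03786.

\bibitem{Stone} C. Stone, \emph{On characteristic functions and renewal theory}, Trans. Amer. Math. Soc. \textbf{120} (1965), 327--342.

\bibitem{Thorisson} H. Thorisson, \emph{Coupling, stationarity, and regeneration}, Springer, New York, 2000.

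\end{thebibliography}

\end{document}
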